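\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\msg}{msg}
\DeclareMathOperator{\blk}{blk}
\newcommand{\Dball}{\mathbb D}
\newcommand{\F}{\mathbb F}
\title{Codes Attaining the Sphere-Packing Bound for Any Fixed Number of Row and Column Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $q$-ary $n\times n$ arrays that lose $t_r$ rows and $t_c$ columns at unknown positions. For all fixed $q\geq2$ and $t_r,t_c\geq1$, we prove that the minimum redundancy of a code correcting this error is
\[
(t_r+t_c)(n+\log_q n)-t_rt_c-\log_q(t_r!\,t_c!)+O(1/\log n).
\]
This value is attained by an explicit code whose encoder and decoder are deterministic and run in $O(n^2)$ time. For $(t_r,t_c)\neq(1,1)$, even the coefficient of $\log_q n$ was unknown. For $(t_r,t_c)=(1,1)$, earlier efficient encoders came only within an additive constant of the optimum. The result settles a question of Sun and Ge and two problems of Li, Sun, and Ge.
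\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{rray} codes that tolerate the loss of whole rows and columns are motivated by two-dimensional barcodes and by storage media such as racetrack memories. The decoder sees a smaller array and is not told where the losses occurred. It must therefore restore both the missing entries and their positions.

The study of this model goes back to Bitar et al.~\cite{bitar}. Put $\Sigma_q=\{0,\ldots,q-1\}$. The loss of $t_r$ rows and $t_c$ columns is called a $(t_r,t_c)$-criss-cross deletion, and we write $t=t_r+t_c$. The goal is to correct it with a code $\mathcal C\subseteq\Sigma_q^{n\times n}$ of least redundancy $r_{\mathcal C}=n^2-\log_q|\mathcal C|$.

For $t_r=t_c=1$, the codes of~\cite{bitar} have redundancy $2n+4\log_qn+O(1)$. After an improvement for binary arrays by Chee et al.~\cite{chee}, Sun and Ge~\cite{sun} reached $2n+2\log_qn+O(1)$. Liu et al.~\cite{liu} obtained this redundancy with an efficient encoder when $q=\Omega(n)$. Li, Sun, and Ge~\cite{li} then showed that the optimum for fixed $q$ is $2n-1+2\log_qn+o(1)$. Their optimal code is a largest syndrome class and comes without an efficient encoder. They also gave a second code, with a linear-time encoder, whose redundancy is within an additive constant of the optimum.

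Much less is known for more deletions. The explicit binary codes of~\cite{chee,welter} have redundancy $tn+O(\log^2n)$. Sun and Ge~\cite{sun} placed the optimum between $tn+t\log_qn-O(1)$ and $tn+2t\log_qn+O(1)$, and asked whether the lower bound can be attained. Li, Sun, and Ge~\cite{li} asked further for the constant term, and for efficient encoders within an additive constant of that lower bound. A similar gap persists for $t\geq2$ deletions in sequences over a fixed alphabet, where En Gad~\cite{engad} recently lowered the coefficient $2t$ to $2t-1$. Kong, Tamo, and Wei~\cite{kong} obtained asymptotically optimal deletion codes by hypergraph matching, but in the regime of fixed length and growing alphabet.

In this paper, we answer all three questions. Set
\begin{equation}\label{eq:V}
V_n=\frac{q^{(n-t_r)(n-t_c)}}{\binom n{t_r}\binom n{t_c}}.
\end{equation}
We first show, by a direct extension of the argument in~\cite{li}, that no code has more than $(1+o(1))V_n$ codewords. Our main result is an explicit code with $(1-O(1/\log n))V_n$ codewords and with $O(n^2)$-time encoding and decoding. The result is asymptotic, and the construction requires very large $n$.

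The main new tool is an erasure code that also carries a table. The table has one entry for each multiset of colors that the deleted rows and columns may have. From the surviving data, the decoder can read the entry for the actual deletion without knowing what was deleted. The redundancy pays for one entry only, rather than for the whole table. Thus the encoder can prepare different syndromes for different kinds of deletions and pay only for the one that is used.

Several other ingredients have precedents. The erasure code is a coset of a polynomial remainder code~\cite{stone}. Schaller, Toesca, and Vu~\cite{schaller} recover first the set of deleted symbols and then their order. Brakensiek, Guruswami, and Zbarsky~\cite{bgz} cut a word at patterns that the deletions leave intact. Recognizing rows by their numbers of zeros is related to the labels in~\cite{sun,li} and to the use of degrees in~\cite{bes}. Our constraints on row syndromes resemble tensor product codes~\cite{wolf}.

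Section~\ref{sec:pre} fixes notation and collects tools, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:units} develops the erasure codes with tables. Section~\ref{sec:code} presents the array code, its decoder, its encoder, and its redundancy. Section~\ref{sec:concl} lists remaining questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
The integers $q\geq2$ and $t_r,t_c\geq1$ are fixed, and implied constants depend only on them. Outside Section~\ref{sec:lower}, we assume that $n$ is sufficiently large. Put $\ell=\lceil\log_2n\rceil$, $[i:j]=\{i,\ldots,j\}$, and $\tilde O(n)=n\ell^{O(1)}$. Running times count operations on words of $O(\log n)$ bits. The subarray of $\bm X$ on rows $S$ and columns $S'$ is $\bm X_{S,S'}$.

A \emph{line} is a row or a column, and its \emph{direction} says which. Let $\mathcal L$ be the set of the $2n$ lines. For a coloring $\chi$ of $\mathcal L$ and a $t$-set $Z\subseteq\mathcal L$, the \emph{profile} $\chi(Z)$ is the multiset of colors of the lines in $Z$.

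Write $q$ as a product of primes, with repetition, and identify $\Sigma_q$ with the product of the corresponding prime fields. Symbols are added in this product. An array thus splits into \emph{layers}, one over $\F_p$ for each factor $p$.

The restriction of a vector $\bm x$ to a set $I$ of coordinates is $\bm x|_I$. We apply the same notation to integers in $[0:2^\ell-1]$, viewed as $\ell$-bit vectors. Let $\mathcal I$ be the family of all sets of $t$ bit positions.

\subsection{Error Models and Codes}
A \emph{deletion pattern} is a set $Z\subseteq\mathcal L$ of $t_r$ rows and $t_c$ columns. The lines outside $Z$ \emph{survive} and form an array $\Delta_Z(\bm X)$. Let $\Dball(\bm X)$ be the set of these arrays over all patterns.

\begin{definition}
A nonempty set $\mathcal C\subseteq\Sigma_q^{n\times n}$ is a $(t_r,t_c)$-criss-cross deletion-correcting code if the sets $\Dball(\bm X)$, $\bm X\in\mathcal C$, are pairwise disjoint.
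\end{definition}

\subsection{Useful Tools}
The first lemma is a form of Bondy's theorem~\cite{bondy}, and the second is standard in set reconciliation~\cite{mtz}.

\begin{lemma}\label{lem:bits}
If $S,S'\subseteq[0:2^\ell-1]$ and $|S|+|S'|\leq t$, then for some $I\in\mathcal I$ the map $x\mapsto x|_I$ is injective on $S$ and on $S'$.
\end{lemma}
\begin{IEEEproof}
Start with no positions. While two elements of the same set have equal restrictions, add a position where they differ. Each step increases the number of distinct restrictions of that set, so there are fewer than $t$ steps. Then add arbitrary positions.
\end{IEEEproof}

\begin{lemma}\label{lem:sketch}
Let $s\in[1:t]$ and $N=n^{O(1)}$. Every set $S\subseteq[0:N-1]$ with $|S|\leq n$ has an \emph{$s$-sketch} which, together with any $|S|-s$ elements of $S$, determines $S$ in $\tilde O(n)$ time. The sketch is computed in $\tilde O(n)$ time. It lies in a range of size $N$ if $s=1$, and of size $(2N)^s$ otherwise.
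\end{lemma}
\begin{IEEEproof}
For $s=1$, use the sum modulo $N$. Otherwise, embed $[0:N-1]$ in a binary field of size at most $2N$ and use $\prod_{x\in S}(1+xT)\bmod T^{s+1}$. Dividing by the known factors gives the elementary symmetric functions of the missing elements. Berlekamp's deterministic factoring algorithm then finds them.
\end{IEEEproof}

To \emph{enumerate} a finite set is to compute its size and, in both directions, a bijection with an initial interval of integers. The strings of a given length accepted by a deterministic automaton can be enumerated by counting accepted continuations~\cite{cover}. The time is polynomial in the length and in the size of the automaton. We also use quasi-linear algorithms for mixed-radix conversion and Chinese remaindering~\cite{gg}, and the deterministic construction of finite fields of fixed characteristic~\cite{shoup}.

\section{A Sphere-Packing Type Lower Bound}\label{sec:lower}
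We adapt the proof given in~\cite{li} for $t_r=t_c=1$. Let $n>3t$.

\begin{definition}
An $(n-t_r)\times(n-t_c)$ array is \emph{bad} if two of its rows have a common subsequence of length $n-3t_c$, or two of its columns have one of length $n-3t_r$.
\end{definition}

\begin{lemma}\label{lem:bad}
If $|\Dball(\bm X)|<\binom n{t_r}\binom n{t_c}$, then some array in $\Dball(\bm X)$ is bad.
\end{lemma}
\begin{IEEEproof}
Two distinct patterns give the same output. By symmetry, assume that they delete different sets of rows. Some row of the output then comes from row $i$ under one pattern and from row $i'\neq i$ under the other. Hence rows $i$ and $i'$ of $\bm X$ have a common subsequence of length $n-t_c$. Apply any pattern that keeps both rows. Each row loses $t_c$ entries, so a common subsequence of length $n-3t_c$ remains.
\end{IEEEproof}

\begin{theorem}\label{thm:lower}
For $n>3t$, every $(t_r,t_c)$-criss-cross deletion-correcting code satisfies
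\[
|\mathcal C|\leq\bigl(1+2n^{5t+2}q^{3t-n}\bigr)V_n.
\]
\end{theorem}
\begin{IEEEproof}
There are at most $n^{4t+2}$ ways to choose two rows of an output and $n-3t_c$ positions in each. In a uniformly random array, the two chosen subsequences agree with probability $q^{3t_c-n}$. Columns are treated likewise, so the fraction of bad arrays is at most $2n^{4t+2}q^{3t-n}$.

Since the balls are disjoint, at most $V_n$ codewords have a ball of size $\binom n{t_r}\binom n{t_c}$. By Lemma~\ref{lem:bad}, the other codewords are no more numerous than the bad arrays. The bound follows from $q^{(n-t_r)(n-t_c)}\leq n^tV_n$.
\end{IEEEproof}

\section{Erasure Codes That Carry Tables}\label{sec:units}
In this section, each line has a \emph{name} in $\Sigma_q^{4\ell}$, and lines of the same direction have distinct names. Each line also stores a \emph{word}. Colors lie in $[1:K_*]$, where $K_*=\ell^{O(1)}$. A \emph{table} is a function on the multisets of $t$ colors.

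\begin{lemma}\label{lem:basic}
There are $d,m=\ell^{O(1)}$, with $d\geq2\ell^2$, such that the following holds. For all names, every coloring $\chi$, and every table $\beta$ with values in $\mathbb Z_{q^d}$, there is a set $\mathcal V(\chi,\beta)$ of assignments of words in $\Sigma_q^{dm}$ to the lines with these properties.
\begin{enumerate}
\item[(a)] Any assignment to all but $t+1$ lines has exactly $q^{dm-d}$ extensions in $\mathcal V(\chi,\beta)$.
\item[(b)] For every member and every $t$-set $Z$, the value $\beta(\chi(Z))$ can be computed from the directions, names, colors, and words of the lines outside $Z$. Neither $\beta$ nor any information on $Z$ is needed.
\item[(c)] Given all names, $\chi$, $\beta$, and $Z$, the words outside $Z$ determine the words in $Z$.
\end{enumerate}
Enumerating the extensions in (a), and the computations in (b) and (c), take $\tilde O(n)$ time.
\end{lemma}
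\begin{IEEEproof}
Identify $\mathbb Z_{q^d}$, as a set, with the product of the fields $\F_{p^d}$ over the layers. It suffices to treat one layer, with $\beta$ taking values in $\F_{p^d}$.

\emph{The moduli.} For a color $c$, put $e(c)=\sum_{k=1}^tc^k(tK_*^t+1)^{k-1}$, and let $m=1+te(K_*)$. The sum of $e$ over a multiset of $t$ colors is less than $m$. Its digits in base $tK_*^t+1$ are the first $t$ power sums of the multiset, so it determines the multiset.

Encode the direction and name of a line $a$ injectively as a polynomial $\alpha_a(z)$ of degree $O(\ell)$ with coefficients $0$ and $1$. Define
\[
\phi_a(T)=T^m+zT^{m-e(\chi(a))}+z+z^2\alpha_a(z)\in\F_p[z][T].
\]
These polynomials are monic and distinct. They are irreducible over $\F_p(z)$ by Eisenstein's criterion at $z$. The resultant of any two is therefore a nonzero polynomial in $z$ of degree $O(m\ell)$. Take $d\geq2\ell^2$ above this degree bound, and reduce modulo an irreducible polynomial in $z$ of degree $d$. The resultants stay nonzero, so the $\phi_a$ are pairwise coprime over $\F=\F_{p^d}$.

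Write $\phi_S=\prod_{a\in S}\phi_a$. For a $t$-set $Z$, as polynomials in $T^{-1}$,
\[
T^{-tm}\phi_Z\equiv\prod_{a\in Z}\bigl(1+zT^{-e(\chi(a))}\bigr)\pmod{T^{-m}}.
\]
The right side depends only on $\chi(Z)$. For different multisets of colors, these products have different degrees, all less than $m$, and hence are linearly independent. By linear algebra on the top $m$ coefficients, we obtain from $\beta$ a linear functional $H$ on the polynomials of degree at most $tm$ such that
\begin{equation}\label{eq:H}
H(\phi_Z)=\beta(\chi(Z))\qquad\text{for all $t$-sets }Z.
\end{equation}

\emph{The constraints.} View the word of line $a$ as a residue modulo $\phi_a$. For $S\subseteq\mathcal L$, let $F_S$ be the polynomial of degree less than $m|S|$ that has the residues of the lines in $S$. Let $\langle\cdot\rangle$ denote the coefficient of $T^{-1}$ in the expansion of a rational function in decreasing powers of $T$. Define $\mathcal V(\chi,\beta)$ by
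\begin{equation}\label{eq:crt}
\langle T^iF_{\mathcal L}/\phi_{\mathcal L}\rangle=H(T^i)\qquad(i\in[0:tm]).
\end{equation}

For (b), put $S=\mathcal L\setminus Z$. Since $(F_{\mathcal L}-F_S)/\phi_S$ is a polynomial, \eqref{eq:H} and~\eqref{eq:crt} give
\[
\langle F_S/\phi_S\rangle=\langle F_{\mathcal L}/\phi_S\rangle
=\langle\phi_ZF_{\mathcal L}/\phi_{\mathcal L}\rangle=H(\phi_Z)=\beta(\chi(Z)).
\]
The left side involves only the lines in $S$.

For (a) and (c), let $U$ be a set of $s$ lines, and fix the words on $S=\mathcal L\setminus U$. The extensions correspond to the polynomials $F_{\mathcal L}=F_S+\phi_SG$ with $\deg G<sm$. Equation~\eqref{eq:crt} prescribes $\langle T^iG/\phi_U\rangle$ for $i\in[0:tm]$. The map $G\mapsto(\langle T^iG/\phi_U\rangle)_{0\leq i<sm}$ is triangular with unit diagonal when the coefficients of $G$ are listed from the top. Thus $G$ is determined if $s=t$. If $s=t+1$, there are exactly $|\F|^{m-1}$ solutions. Fast Chinese remaindering gives the running times.
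\end{IEEEproof}

We next add a free offset to the table, and allow the coloring to depend on $Z$.

\begin{definition}
A \emph{unit} is a list of $J=\ell^{O(1)}$ triples $(\chi_j,\sigma_j,f_j)$. Here $\chi_j$ is a coloring, the \emph{score} $\sigma_j$ is a fixed table with values in $[0:t]$, and $f_j$ is a table with values in $[0:q^{\ell^2}-1]$. A $t$-set $Z$ \emph{selects} the least $j$ that maximizes $\sigma_j(\chi_j(Z))$. Its \emph{message} is $\msg(Z)=f_j(\chi_j(Z))$ for this $j$. A unit with $J=1$ is \emph{simple} and needs no score. An \emph{offset} is an integer in $[0:q^d-q^{\ell^2}]$.
\end{definition}

\begin{lemma}\label{lem:unit}
For every unit and offset $\mu$, there is a set $\mathcal U(\mu)$ of assignments of words in $\Sigma_q^u$ to the lines with the following properties. The \emph{width} $u=\ell^{O(1)}$ depends only on $J$, $d$, and $m$.
\begin{enumerate}
\item[(a)] Any assignment to all but $t+1$ lines has exactly $q^{u-d}$ extensions in $\mathcal U(\mu)$.
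\item[(b)] The integer $\mu+\msg(Z)$ can be computed from the directions, names, colors, and words of the lines outside $Z$, together with the profiles $\chi_j(Z)$. For a simple unit, the profile is not needed.
\item[(c)] Given all names, the unit, and $Z$, the words outside $Z$ determine $\mu$ and the words in $Z$.
\end{enumerate}
The running times are as in Lemma~\ref{lem:basic}.
\end{lemma}
\begin{IEEEproof}
For a simple unit, take $\mathcal V(\chi_1,\mu+f_1)$. In (c), subtract the known value $\msg(Z)$ from the value in (b) to find $\mu$, and apply Lemma~\ref{lem:basic}(c).

In general, list the $J'=(t+1)J$ pairs $(s,j)\in[0:t]\times[1:J]$ by decreasing $s$ and then increasing $j$. Split each word into $J'$ parts of length $dm$. If the $k$th pair is $(s,j)$, require the $k$th parts to lie in $\mathcal V(\chi_j,\beta_k)$, where
\[
\beta_k(P)=\begin{cases}\mu_k+f_j(P),&\sigma_j(P)\geq s,\\ \mu_k-\mu_{k+1},&\sigma_j(P)<s.\end{cases}
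\]
Here $\mu_1=\mu$, and $\mathcal U(\mu)$ is the union over all $\mu_2,\ldots,\mu_{J'}\in\mathbb Z_{q^d}$. The last pair has $s=0$, so $\mu_{J'+1}$ never occurs.

The first pair with $\sigma_j(\chi_j(Z))\geq s$ has the selected index $j$. The values read by Lemma~\ref{lem:basic}(b) from the parts up to this one sum to $\mu+\msg(Z)$ modulo $q^d$. This integer is less than $q^d$, which proves (b). For (c), go through $k=J',\ldots,1$. With $\mu_{k+1}$ known, the value read from part $k$ gives $\mu_k$, hence $\beta_k$, hence the missing parts. In particular, the union is disjoint. The count in (a) is therefore $q^{d(J'-1)}q^{(dm-d)J'}=q^{u-d}$.
\end{IEEEproof}

We will use (b) as follows. A decoder that knows $\mu\bmod M$ for some $M>\msg(Z)$ can compute $\msg(Z)$. We then say that it \emph{opens} the unit with the \emph{key} $\mu\bmod M$. The message of one unit may contain keys for others.

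\section{Construction of Optimal Codes With Efficient Encoders}\label{sec:code}
Each line will store its names and words in a few of its own cells. A deleted column can damage these cells in all rows at once, so we use several disjoint zones and decode from an undamaged one. The decoder finds the names of the deleted lines first, then their positions, and finally their entries.

\subsection{Code Construction}
Let $K=q^\kappa$ be the power of $q$ with $\ell\leq K<q\ell$. Set
\[
\tau=4\ell+\kappa,\qquad b=\ell+1,\qquad
L=\left\lfloor\frac{\ell^6K}{1-1/\ell}\right\rfloor+2\ell^6,\qquad
B=\left\lfloor\frac{(1+1/\ell)n}{\ell^6K}\right\rfloor+2.
\]
Then $BL=(1+O(1/\ell))n$. A constant $R$ and a number $W=\ell^{O(1)}$ are specified below.

\subsubsection{Types and owned cells}
Every line has a \emph{type}. It is either \emph{ordinary} or a \emph{special} type $(g,\epsilon)$, with \emph{zone} $g\in[0:R]$ and \emph{side} $\epsilon\in\{1,2\}$. Ordinary lines have side $1$. Only the first $W$ lines of each direction can be special. We explain at the end of this subsection how $\bm X$ determines the types.

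Each line owns the following cells.
\begin{itemize}
\item In each zone $g\in[1:R]$, it owns a \emph{tag} of $\tau$ cells and one word for each unit of that zone. The tag consists of a name in $\Sigma_q^{4\ell}$ and a \emph{mark} in $[0:K-1]$. Let $w$ be the number of cells per line in these $R$ zones together.
\item In zone $0$, it owns $\pi=(n-w)\bmod b$ \emph{padding} cells and some \emph{reserve} cells. A row has $t_cb$ reserve cells and a column has $t_rb$.
\end{itemize}
If a row owns $k$ cells in zone $g$, the first $k$ columns of type $(g,1)$ and the first $k$ of type $(g,2)$ are \emph{host columns}. Host rows are defined in the same way from the number of cells that a column owns. A row of side $\epsilon$ owns its cells in the host columns of side $\epsilon$. A column of side $\epsilon$ owns its cells in the host rows of side $3-\epsilon$. Within each zone, the fields occupy these cells in a fixed order.

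A cell owned by its row joins lines of equal sides, and a cell owned by its column joins lines of different sides. Hence no cell has two owners. A cell with no owner is \emph{plain}.

A pattern $Z$ is \emph{regular} if all its lines are ordinary, and \emph{exceptional} otherwise. It \emph{hits} zone $g$ if it contains a line of type $(g,1)$ or $(g,2)$. Let $g^*$ be the least zone in $[1:R]$ that is not hit.

\subsubsection{Blocks}
In each direction, cut the lines into consecutive \emph{segments} of $\ell^6$ lines, ignoring a shorter remainder. A segment is \emph{balanced} in zone $g$ if each mark $c\in[0:t]$ occurs in it between $(1-1/\ell)\ell^6/K$ and $(1+1/\ell)\ell^6/K$ times.

Fix $g\in[1:R]$ and $c\in[0:t]$. Suppose that $k$ lines of the direction of $a$, up to and including $a$, have mark $c$ in zone $g$. Put $\blk_{g,c}(a)=\lfloor k/\ell^6\rfloor$. The lines of one direction with equal values form a \emph{block}.

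If all segments are balanced, then $k\leq(1+1/\ell)n/K+\ell^6$, so $\blk_{g,c}(a)<B$. A block of $x$ lines contains at least $x/\ell^6-2$ segments and at most $\ell^6$ lines with mark $c$. Hence $x\leq L$. Each line therefore has a \emph{local position} in $[0:L-1]$ within its block.

\subsubsection{Checks and bands}
We give the definitions for rows and for one layer, with field $\F_p$. They apply to every layer, and also to columns with $t_r$ and $t_c$ exchanged.

For every $g$ and $k$, the $k$th host rows of types $(g,1)$ and $(g,2)$ form a \emph{slot}. Each other row is a slot by itself. In each slot, every column has exactly one cell that it does not own. The number of slots is $N_r=n-w-\pi-t_rb$, a multiple of $b$. Number the slots from $0$ in the order of their first rows. Slot $x$ and its rows belong to \emph{band} $x\bmod(N_r/b)$ and have \emph{place} $\lfloor xb/N_r\rfloor$. A band has one slot at each place in $[0:b-1]$.

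Let $\omega_0,\ldots,\omega_{b-1}$ be a basis of $\mathbb E=\F_{p^b}$ over $\F_p$. Assign to column $j$ a vector $\bm h_j=\theta_j(1,\gamma_j,\ldots,\gamma_j^{t_c-1})$, with distinct $\gamma_j\in\mathbb E$ and nonzero $\theta_j\in\mathbb E$. Any $t_c$ of these vectors are independent over $\mathbb E$.

For each side, we make the vectors of the $t_cb$ columns that host reserve cells an $\F_p$-basis of $\mathbb E^{t_c}$. This can be done greedily. Indeed, as $\gamma$ runs over $t_c$ unused elements and $k$ over $[0:b-1]$, the vectors $\omega_k(1,\gamma,\ldots,\gamma^{t_c-1})$ span $\mathbb E^{t_c}$ over $\F_p$. One of them therefore lies outside any given proper subspace.

The \emph{check} of row $i$ is
\[
\bm\rho_i=\sum_{j:\ \text{column $j$ does not own }(i,j)}X_{i,j}\bm h_j.
\]
It involves only plain cells and cells owned by row $i$. When the rest of these cells are fixed, the reserve of row $i$ and $\bm\rho_i$ are in bijection. For every band, we will require
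\begin{equation}\label{eq:band}
\sum_{i\text{ in the band}}\omega_{\operatorname{place}(i)}\bm\rho_i=\bm0.
\end{equation}

\subsubsection{Units}
Each zone $g\in[1:R]$ has units of the first four kinds below, and zone $1$ also has the final unit. A unit uses the names of its own zone. Every color records the direction of its line in addition to the data listed. Tables and scores vanish on multisets that do not have $t_r$ row colors and $t_c$ column colors. The colors of a profile are listed in a fixed order, and lists of symbols are read as integers.

\emph{Position units.} There is one for each $c\in[0:t]$, with a coloring for each $I\in\mathcal I$. The color of line $a$ consists of $\blk_{g,c}(a)|_I$ and the rank of its name among the names in its block. The score is the number of distinct pairs (direction, $\blk_{g,c}|_I$) in the profile. For each of the $t$ colors in the profile, the table lists the sum modulo $L$ of the local positions of all lines of that color. The message is less than $L^t$.

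\emph{Check units.} There is one for each layer and direction. We describe the one for rows. It has a coloring for each $I\in\mathcal I$ and each set $D$ of $t_c$ coordinates of $\mathbb E^{t_c}\cong\F_p^{t_cb}$. Column $j$ has color $\bm h_j|_D$. A row has color $(x,k,\epsilon)$, where $x$ is its band number restricted to $I$ and $k$ is its place. Here $\epsilon=0$ if the row is alone in its slot, and otherwise $\epsilon$ is its side.

The score is the number of distinct values $x$ in the profile if the $t_c$ column colors are linearly independent. Otherwise it is $0$. For each value $x$ in the profile, the table lists the following sums.
\begin{itemize}
\item For each place $k$ such that $(x,k,0)$ is not in the profile, it lists the sum of $\bm\rho_i|_D$ over the rows whose color has the form $(x,k,\epsilon)$ and is not in the profile.
\item For all but the last of the colors $(x,k,\epsilon)$ in the profile, it lists the sum of $\bm\rho_i$ over the rows of that color.
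\end{itemize}
Suppose the profile has $s$ values $x$ and $s_0$ distinct colors with $\epsilon=0$. The list then has $t_c(sb-s_0)+t_cb(t_r-s)=t_c(t_rb-s_0)$ symbols of $\F_p$.

The vectors $\bm h_j$ of the deleted columns are independent, so they remain independent on some $D$. By Lemma~\ref{lem:bits}, the selected pair $(I,D)$ has this property and also distinguishes the bands that contain deleted rows. For a regular pattern, it therefore has $s_0=t_r$. Thus the message is less than
\[
E_p=\begin{cases}p^{t_rt_c(b-1)},&Z\text{ regular},\\ p^{t_rt_cb},&Z\text{ exceptional}.\end{cases}
\]

\emph{The name unit.} This unit is simple. The color of a line consists of its type and its mark in zone $g$. Given a profile, let $c$ be the least mark in $[0:t]$ that does not occur in it. Form a tuple from the following items:
\begin{itemize}
\item the profile;
\item for each color of multiplicity $s\geq1$, the $s$-sketch of the set of pairs (name, $\blk_{g,c}$) of the lines of that color;
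\item the offset of position unit $c$ of zone $g$ modulo $L^t$, and the offset of each check unit of zone $g$ modulo its $E_p$.
\end{itemize}
In Lemma~\ref{lem:sketch}, we take $N=q^{4\ell}B$ for an ordinary color. For a special color we take $N=q^{4\ell}W$, since a special line has block number less than $W$.

Let $M_0$ and $M_1$ be the numbers of formally possible tuples with regular and exceptional profiles, respectively. The table value is the index of the tuple, counted from $0$, among the tuples of its kind. There are $\binom K{t_r}\binom K{t_c}$ regular profiles without a repeated color and $O(K^{t-1})$ other regular profiles. Consequently,
\begin{align}
M_0&=(1+O(1/\ell))\frac{K^t}{t_r!\,t_c!}(q^{4\ell}B)^tL^tq^{2t_rt_c(b-1)}\notag\\
&=(1+O(1/\ell))\binom n{t_r}\binom n{t_c}q^{t\tau+2t_rt_c(b-1)}.\label{eq:M0}
\end{align}
The number $M_0$ does not depend on $R$ or $W$. Fix an integer constant $C$ with $M_0\leq n^C$, and set $R=4tC$. There are $O(K^t)$ exceptional profiles, and each contains a special color. Hence
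\begin{equation}\label{eq:M1}
M_1=O(M_0W/B)\leq M_0\ell^{O(1)}/n.
\end{equation}

\emph{The root unit.} This unit is simple and colors lines by type. Let $A_0=\lceil M_0^{1/R}\rceil$, let $A_1$ be the power of two in $(A_0/(2\ell),A_0/\ell]$, and put $A=A_0+A_1$. By~\eqref{eq:M1},
\begin{equation}\label{eq:A}
A^R=(1+O(1/\ell))M_0,\qquad
A_1^{R-2t}\geq\frac{M_0}{\sqrt n\,(2\ell)^R}\geq RM_1.
\end{equation}
Let $\mu_g$ be the offset of the name unit of zone $g$. For a regular profile, the table values of the $R$ root units are the $R$ digits of $\mu_1\bmod M_0$ in base $A_0$. For an exceptional profile, encode the pair $(g^*,\mu_{g^*}\bmod M_1)$ by a Reed--Solomon code of length $R$ and dimension $R-2t$ over $\F_{A_1}$. This is possible by~\eqref{eq:A}. The table values are the $R$ code symbols, written as integers in $[A_0:A-1]$.

\emph{The final unit.} It has a coloring for each $I\in\mathcal I$. The color of the $i$th row or column consists of its type and $(i-1)|_I$. The score is the number of distinct colors in the profile. The profile determines $g^*$. For each color in the profile, the table lists the sum, over the lines of that color, of the vector formed by the padding and the tags of all zones other than $g^*$. For each row color and column color in the profile, it also lists the sum of the plain cells whose row and column have these colors. The message is less than
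\begin{equation}\label{eq:M2}
M_2=q^{t((R-1)\tau+\pi)+t_rt_c}.
\end{equation}

All table values are at most $n^{O(1)}<q^{\ell^2}$. The numbers of colorings and colors are $\ell^{O(1)}$ and do not depend on $w$, $\pi$, or $W$. Lemma~\ref{lem:unit} therefore fixes the widths, and with them $w=\ell^{O(1)}$ and $\pi$. We now set $W=\ell^6(w+(t+1)b)$.

\subsubsection{Determining the types}
Prescribing marker symbols would cost a constant amount of redundancy. We instead read the types from statistics that a typical array already has.

Let $\Lambda=(\ell W)^2$ and $\Omega=[W+1:W+\Lambda]$. This interval is a union of segments. Lines with index in $\Omega$ are \emph{window lines}. For $i\leq W$, the \emph{weight} of row $i$ is the number of zeros in $\bm X_{\{i\},\Omega}$. The weight of column $i$ is the number of zeros in $\bm X_{\Omega,\{i\}}$.

The binomial distribution with parameters $\Lambda$ and $1/q$ has point probabilities $O(1/(\ell W))$, and gives mass $1-o(1)$ to $[\Lambda/(2q),3\Lambda/4]$. Inside this range, choose greedily one interval for each special type, so that the intervals are disjoint and each has mass between $1/\ell$ and $2/\ell$. A line whose weight lies in one of these intervals has the corresponding type. All other lines are ordinary. A weight is \emph{safe} if all integers within distance $t$ of it give the same type.

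The array $\bm X_{[1:W],\Omega}$ determines the row types and contains all cells owned by the window columns. Call it \emph{good} if the following conditions hold, where $\lambda=\lceil4q\ln(\ell\Lambda^2)\rceil=O(\log\ell)$.
\begin{enumerate}
\item[(G1)] All $W$ weights are safe, the last $t$ of the $W$ rows are ordinary, and each special type occurs often enough to supply its host rows.
\item[(G2)] In each zone of $[1:R]$, the names of the window columns have distinct prefixes of length $\lambda$.
\item[(G3)] In each zone of $[1:R]$, every segment of window columns is balanced.
\end{enumerate}
Goodness of $\bm X_{\Omega,[1:W]}$ is defined with rows and columns exchanged.

\begin{construction}\label{cons}
Let $\mathcal C_n$ be the set of arrays $\bm X\in\Sigma_q^{n\times n}$ satisfying the following conditions.
\begin{enumerate}
\item[(C1)] The arrays $\bm X_{[1:W],\Omega}$ and $\bm X_{\Omega,[1:W]}$ are good.
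\item[(C2)] In each zone of $[1:R]$ and each direction, the names are distinct and all segments are balanced.
\item[(C3)] Equation~\eqref{eq:band} holds in every layer for all bands of rows and of columns.
\item[(C4)] There are offsets, one per unit, such that the words of each unit lie in its set $\mathcal U(\mu)$. The offsets of the root units are divisible by $A$, and the offset of the final unit is divisible by $M_2$.
\end{enumerate}
\end{construction}

Call the types, tags, padding, checks, and plain cells the \emph{base data}. The position, check, and final units depend only on the base data. The name units depend in addition on the offsets of the position and check units. The root units depend in addition on the offsets of the name units. Both algorithms below process the units in this \emph{dependency order}.

\begin{lemma}\label{lem:time}
The checks can be computed from $\bm X$ in $O(n^2)$ time. The units can be computed from the base data and the relevant offsets in $O(n^2)$ time.
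\end{lemma}
\begin{IEEEproof}
A vector $\bm h_j$ occupies $O(1)$ words, and two such vectors are added in constant time using precomputed tables of size $O(n)$. This gives the first claim. Apart from the sums of plain cells, the units require $\ell^{O(1)}$ passes over the lines, and hence $\tilde O(n)$ time.

For the sums of plain cells, split the $\ell$ bit positions into $4t$ nearly equal groups. For each union $G$ of $t$ groups, make one pass over the array to compute the sums for all pairs of colors, with $G$ in place of $I$. There are $O(1)$ such unions, and each gives $O(\sqrt n)$ sums. Every $I\in\mathcal I$ lies in some $G$, and its sums are obtained by adding those for $G$.
\end{IEEEproof}

\subsection{Decoding}
\begin{theorem}\label{thm:dec}
The code $\mathcal C_n$ corrects a $(t_r,t_c)$-criss-cross deletion. The codeword and the deletion pattern can be found in $O(n^2)$ time.
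\end{theorem}
\begin{IEEEproof}
Let $\bm Y=\Delta_Z(\bm X)$ with $\bm X\in\mathcal C_n$. We proceed in seven steps.

\emph{Step 1: types of the surviving lines.} For $i\leq W-t$, row $i$ of $\bm Y$ comes from one of the first $W$ rows of $\bm X$. Its entries at positions $\Omega$ come from $\Lambda$ of the columns in $[W+1:W+\Lambda+t]$. Their number of zeros thus differs from the original weight by at most $t$. Since that weight is safe, we obtain the type. All later rows of $\bm Y$ have original index greater than $W-t$ and are ordinary by (G1). Columns are treated likewise.

\emph{Step 2: an undamaged zone.} If zone $g$ is not hit, its host lines all survive and are still the first lines of their types. We can then read the cells that each surviving line owns in zone $g$, and open the root unit with the key $0$ modulo $A$. We attempt this in all $R$ zones, recording $0$ when the computation is undefined. At most $t$ results are wrong.

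If $Z$ is regular, all results are correct and less than $A_0$. If $Z$ is exceptional, at least $R-t$ results are at least $A_0$. We can therefore tell the two cases apart. In the first case, $g^*=1$ and the results give $\mu_1\bmod M_0$. In the second, the Reed--Solomon code corrects $t$ errors and gives $g^*$ and $\mu_{g^*}\bmod M_1$. Steps 3--5 use the units of zone $g^*$.

\emph{Step 3: names and blocks.} Open the name unit. This gives the types and marks of the deleted lines, the value $c$, the sketches, and the keys of position unit $c$ and of the check units. No line with mark $c$ was deleted, so $\blk_{g^*,c}$ can be computed for every surviving line. Lemma~\ref{lem:sketch} now gives the name and the block of each deleted line.

\emph{Step 4: positions.} We know all names in every block. Hence we know the color of every line under every coloring of position unit $c$, and we can open that unit. By Lemma~\ref{lem:bits}, the selected $I$ distinguishes, in each direction, the blocks that contain deleted lines. So the color class of a deleted line contains no other line from these blocks. The local positions of lines in all other blocks are visible in $\bm Y$. Subtracting them from the listed sums gives the local position of each deleted line. The surviving lines fill the other positions in order. We now know $Z$ and all types, and therefore the owner of every cell, the bands, and the vectors $\bm h_j$.

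\emph{Step 5: checks.} We treat the rows in one layer. First consider a band with no deleted row. Let $x_{k,j}$ be the cell of column $j$, in the slot at place $k$, that column $j$ does not own. Equation~\eqref{eq:band} reads
\[
\sum_{j=1}^n\Bigl(\sum_{k=0}^{b-1}\omega_kx_{k,j}\Bigr)\bm h_j=\bm0.
\]
Only the coefficients of the $t_c$ deleted columns are unknown, and their vectors are independent over $\mathbb E$. We recover all $x_{k,j}$, and hence all checks in this band.

Next open the check unit. The selected $I$ distinguishes the bands that contain deleted rows. After subtracting the checks just found, each listed sum involves only one such band. For every slot of that band with a surviving row, we obtain the sum of $\bm\rho_i|_D$ over its surviving rows. Each deleted column $j$ contributes at most one unknown cell to this sum, with coefficient $\bm h_j|_D$. These vectors are independent, so the unknown cells are determined. This gives the checks of the surviving rows. The remaining listed sums give the checks of all but one deleted row of the band, and~\eqref{eq:band} gives the last.

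Do this in all layers and both directions. We now know all checks, all cells of surviving rows that are not owned by columns, and all cells of surviving columns that are not owned by rows. The only unknown cells are those owned by deleted lines, and the plain cells where two deleted lines cross.

\emph{Step 6: the remaining base data.} The names and words of the surviving lines in zone $1$ are now known, even if this zone was hit. Open the final unit with the key $0$ modulo $M_2$. By Lemma~\ref{lem:bits}, the deleted lines have distinct colors in the selected coloring. Each listed sum thus has at most one unknown term. We recover the missing padding, tags, and plain cells.

\emph{Step 7: words and reserves.} All base data are known. Apply Lemma~\ref{lem:unit}(c) to the units in dependency order. Each application gives the missing words of one unit and its offset, which later units may need. Finally, the check of each deleted line determines its reserve. This recovers $\bm X$.

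Lemmas~\ref{lem:sketch}, \ref{lem:unit}, and~\ref{lem:time} give the running time, with unknown cells set to zero when partial sums are formed. The linear algebra in Step 5 takes $\ell^{O(1)}$ time per band.
\end{IEEEproof}

\subsection{Encoding}
\begin{lemma}\label{lem:good}
In each direction, a $1-O(1/\ell)$ fraction of the $q^{W\Lambda}$ arrays are good. The good arrays can be enumerated in $n^{o(1)}$ time.
\end{lemma}
\begin{IEEEproof}
Choose a $W\times\Lambda$ array uniformly. There are $O(1)$ unsafe weights, so some row has an unsafe weight with probability $O(1/\ell)$. One of the last $t$ rows is special with probability $O(1/\ell)$. The expected number of rows of each special type is at least $W/\ell$, which is at least $\ell^5$ times the number needed. By Chebyshev's inequality, (G1) holds with probability $1-O(1/\ell)$.

Condition on (G1) and on the sequence of types. The rows remain independent. Each host row is uniform on a set of density at least $1/(2\ell)$ that is invariant under permutations of the coordinates. Its weight lies in $[\Lambda/(2q),3\Lambda/4]$. Of two given entries of this row, exactly one is therefore zero with probability at least $1/(4q)$. Two given name prefixes agree with probability at most
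\[
\bigl(1-1/(4q)\bigr)^\lambda\leq1/(\ell\Lambda^2).
\]
Thus (G2) fails with probability $O(1/\ell)$.

For uniform marks, the Chernoff bound shows that a segment is unbalanced with probability at most
\begin{equation}\label{eq:chernoff}
2(t+1)e^{-\ell^3/(3q)}.
\end{equation}
The marks of one zone occupy $\kappa$ host rows, so the conditioning multiplies this bound by at most $(2\ell)^\kappa$. A union bound shows that (G3) fails with probability $O(1/\ell)$.

For enumeration, first fix the sequence of types. The good arrays then form a product of three kinds of factors. In each factor, every row must have a safe weight of its prescribed type.
\begin{itemize}
\item The $\kappa$ mark rows of a zone are read column by column. An automaton keeps their weights and the $t+1$ mark counts of the current segment.
\item The $\lambda$ prefix rows of a zone are given by a $\Lambda$-subset of $\Sigma_q^\lambda$ and an arbitrary ordering of it. The weights depend only on the subset. An automaton reads its indicator vector, of length $q^\lambda=\ell^{O(1)}$, and keeps its size and the $\lambda$ weights.
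\item Every other row is tested by a single counter.
\end{itemize}
Each automaton has $2^{O(\log^2\ell)}=n^{o(1)}$ states. The size of the product depends only on the numbers of rows of each type, for which there are $\ell^{O(1)}$ possibilities. We enumerate first these numbers, then the type sequence by an automaton with $O(1)$ counters, and then the factors.
\end{IEEEproof}

\begin{theorem}\label{thm:enc}
There are integers $k$ and $N$, with $\log N=\tilde O(n)$, and a bijection from $\Sigma_q^k\times[0:N-1]$ to $\mathcal C_n$. The bijection and its inverse can be computed deterministically in $O(n^2)$ time.
\end{theorem}
\begin{IEEEproof}
We build a codeword in five stages.
\begin{enumerate}
\item Choose the two good arrays in (C1). This fixes all types and all cells owned by window lines. It fixes no cell owned by any other line.
\item Choose the remaining plain cells and padding freely. Choose the remaining tags subject to (C2).
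\item The checks of the window lines are now determined. Choose the other checks subject to~\eqref{eq:band}. The slot at the last place of a band is a single line beyond the window, so we solve for its check and leave the others free.
\item For each unit in dependency order, choose an offset allowed by (C4). Choose the remaining words freely except on the last $t+1$ rows. Then choose one of the extensions in Lemma~\ref{lem:unit}(a).
\item Fill the reserve of each line outside the window so that it has the chosen check.
\end{enumerate}
In the last stage, the reserve of one line affects the check of no other line. The result therefore satisfies (C1)--(C4). Conversely, every codeword arises from exactly one sequence of choices. These choices can be read from it, with the offsets supplied by Lemma~\ref{lem:unit}(c).

The number of options at each stage does not depend on earlier choices. We copy the $k$ free plain cells directly from the input string. The other choices are the digits of one mixed-radix integer of $\tilde O(n)$ bits. Stage 1 uses Lemma~\ref{lem:good}. In Stage 2, each name is specified by its rank among the unused names, which a balanced search tree maintains. The marks of each segment are enumerated by an automaton with $t+1$ counters. Lemmas~\ref{lem:unit} and~\ref{lem:time} bound the remaining work by $O(n^2)$, for the bijection and for its inverse.
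\end{IEEEproof}

\subsection{Cardinality and Redundancy}
\begin{theorem}\label{thm:size}
With $V_n$ as in~\eqref{eq:V}, we have $|\mathcal C_n|\geq(1-O(1/\log n))V_n$.
\end{theorem}
\begin{IEEEproof}
We compare each stage of the encoder with an unrestricted choice of the corresponding cells. The checks in Stage 3 are compared with the reserve cells, which have the same number of values.

Stage 1 keeps a fraction $1-O(1/\ell)$ by Lemma~\ref{lem:good}. Stage 2 keeps a fraction $1-O(1/n)$, by~\eqref{eq:chernoff} and because a repeated name has probability $O(n^2q^{-4\ell})$.

In Stage 3, each of the $N_r/b$ bands of rows costs $t_cb$ symbols. Together with the bands of columns, the cost is
\[
t_c(n-w-\pi-t_rb)+t_r(n-w-\pi-t_cb)=t(n-w-\pi)-2t_rt_cb.
\]

In Stage 4, a unit of width $u$ with $\nu$ allowed offsets keeps a fraction
\[
\nu q^{u-d}q^{-(t+1)u}=q^{-tu}\nu/q^d.
\]
The widths sum to $w-R\tau$, and there are $O(1)$ units. Since $d\geq2\ell^2$, the ratio $\nu/q^d$ is, up to a factor $1+O(1/n)$, equal to $1/A$ for a root unit, $1/M_2$ for the final unit, and $1$ for any other unit. Hence
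\[
r_{\mathcal C_n}=t(n-w-\pi)-2t_rt_cb+t(w-R\tau)+\log_q(A^RM_2)+O(1/\ell).
\]
By~\eqref{eq:M0}, \eqref{eq:A}, and~\eqref{eq:M2},
\[
\log_q(A^RM_2)=\log_q\left[\binom n{t_r}\binom n{t_c}\right]+t(R\tau+\pi)+2t_rt_cb-t_rt_c+O(1/\ell).
\]
Substitution gives
\[
r_{\mathcal C_n}=tn-t_rt_c+\log_q\left[\binom n{t_r}\binom n{t_c}\right]+O(1/\ell).
\]
Since $n^2-(tn-t_rt_c)=(n-t_r)(n-t_c)$, the theorem follows.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
For all fixed $q\geq2$ and $t_r,t_c\geq1$, the minimum redundancy of a $q$-ary $(t_r,t_c)$-criss-cross deletion-correcting code of $n\times n$ arrays is
\[
(t_r+t_c)(n+\log_qn)-t_rt_c-\log_q(t_r!\,t_c!)+O(1/\log n).
\]
For all sufficiently large $n$, Construction~\ref{cons} has this redundancy and admits deterministic $O(n^2)$-time encoding, deletion correction, and message recovery.
\end{corollary}
\begin{IEEEproof}
Combine Theorems~\ref{thm:lower}--\ref{thm:size} with $\binom ns=(1+O(1/n))n^s/s!$ for fixed $s$.
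\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
The sphere-packing bound for criss-cross deletions is asymptotically exact over every fixed alphabet and for all fixed positive numbers of deleted rows and columns. A single construction attains it with encoding and decoding in time linear in the size of the array. We have not tried to reduce the polylogarithmic parameters, and codes of comparable redundancy at practical lengths remain to be found. It would also be interesting to let $t_r$ and $t_c$ grow with $n$, or to treat the model of~\cite{welter}, in which only their sum is prescribed.

\end{document}
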